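\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newenvironment{pf}{\noindent\emph{Proof}:\ }{\hfill$\Box$\medskip}

\title{Finite Horizon Optimal Multi-Modes Switching:\\ Viscosity Solutions without Doubling of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of El Asri and Hamad\`ene: the value functions of the Markovian $m$-modes switching problem, with state-dependent costs, are continuous and form the only viscosity solution of polynomial growth of the associated system with inter-connected obstacles. Existence, continuity and uniqueness all follow from one elementary maximum principle, applied to a penalized system. The proof needs no Snell envelopes, backward equations, dynamic programming principle, Perron's method or Crandall--Ishii lemma.
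\end{abstract}

\noindent{\bf AMS Classification subjects}: 49L25; 60G40; 93E20.
\medskip

\noindent{\bf Keywords}: Optimal switching; Variational inequalities; Viscosity solutions; Penalization; Bernstein's method.

\section{Introduction}

The subject of this note is the system
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\min\Big\{v_i-\max\limits_{j\neq i}(v_j-g_{ij}),\ -\partial_tv_i-\cA v_i-\psi_i\Big\}=0\quad\text{on }[0,T)\times\R^k,\\[1ex]
v_i(T,\cdot)=0,\qquad i\in\cI=\{1,\dots,m\},
\end{array}\right.
\end{equation}
where $\cA$ generates a possibly degenerate diffusion $X$ with Lipschitz coefficients. The functions $\psi_i$ and $g_{ij}$ are merely continuous with polynomial growth, and $g_{ij}\geq\alpha>0$ for $i\ne j$.

To see where it comes from, think of a plant with $m$ operating modes in a market described by $X$. In mode $i$ the plant earns at the rate $\psi_i$, and a change from mode $i$ to mode $j$ costs $g_{ij}$. The manager chooses when to change mode and which mode to enter. Her best expected profit from the state $(t,x,i)$ should be $v_i(t,x)$.

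The problem has been treated by analytic methods, as in Tang and Yong \cite{TY}, and by probabilistic ones, as in Djehiche, Hamad\`ene and Popier \cite{DHP}. In the generality above, El Asri and Hamad\`ene \cite[Theorems 3 and 4]{EH} proved that the value functions are continuous and are the unique viscosity solution of polynomial growth. For existence they use the Snell envelopes of \cite{DHP}, the reflected backward equations of \cite{EKPPQ}, dynamic programming and an estimate on optimal strategies. For uniqueness they double the variables and apply the Crandall--Ishii lemma \cite{CIL}. Later works treat more general systems. Hamad\`ene and Morlais \cite{HM} combine reflected backward equations with a comparison principle for semicontinuous functions, and Lundstr\"om, Nystr\"om and Olofsson \cite{LNO} combine such a principle with Perron's method and barriers. These proofs also rest on Crandall--Ishii theory, and through it on the theorems of Aleksandrov and Jensen.

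Our purpose is to prove both theorems of \cite{EH}, under the same assumptions, from textbook facts on stochastic differential equations (Proposition \ref{sde}). Call \emph{potential} a function of the form $E\int_t^Tf(s,X^{tx}_s)\,ds$. The proof has three parts.
\begin{itemize}
\item[(a)] The penalized system is solved by potentials $v^n$. Subtracting two of its equations shows that $v^n$ almost satisfies the obstacle constraint.
\item[(b)] Potentials can be used as test functions. To see this we mollify the coefficients at scale $\delta$ and add the correction $\delta^{3/2}|D\phi|^2$ to the resulting smooth potential $\phi$.
\item[(c)] Hence $v^n$ can be compared with other functions by looking at a single maximum point. Comparison with $v^{n'}$ shows that the sequence is locally uniformly Cauchy, which gives existence and continuity. Comparison with an arbitrary solution gives uniqueness.
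\end{itemize}
Optional sampling then identifies the limit with the value function.

Several ingredients are borrowed. Penalization of switching systems is classical \cite{BL}; Hu and Tang \cite{HT} use it together with a triangle inequality on the costs. The closest works to (a) are those of Liang \cite{Li} and Liang and Wei \cite{LW}, who read the penalized system as switching at Poisson times; our equation (\ref{fix}) is their recursion. Reisinger and Zhang \cite{RZ} construct solutions of finite-dimensional analogues of (\ref{sys}) by penalization and comparison. Proving uniqueness by comparison with regular approximations goes back to P.-L.~Lions \cite{Lions}, and Krylov \cite{K00} builds smooth approximate supersolutions by another method, which uses an auxiliary control problem. The computation with $|D\phi|^2$ is Bernstein's. The factor $1+\eps$ in (c) is a standard device \cite{Ish}, also used in \cite{EH}, and the final verification follows the usual pattern \cite{DHP}. What we believe to be new is the proof of (b) by a corrector, and the resulting single argument for the whole theorem.

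Section 2 contains the assumptions and the notion of solution. Section 3 describes the switching problem and its penalization. Section 4 proves the main theorem, and Section 5 deduces uniqueness.

\section{Assumptions and notion of solution}

Fix $T>0$ and $m\geq2$. Let $S=[0,T]\times\R^k$, and let $\cC$ be the space of continuous real functions on $S$ with polynomial growth in $x$, uniformly in $t$. Matrices carry the Euclidean norm, $^*$ denotes transposition and $D$ differentiation in $x$. We assume the following.
\begin{itemize}
\item[(H1)] The functions $b:S\to\R^k$ and $\sigma:S\to\R^{k\times d}$ are continuous, and Lipschitz in $x$ uniformly in $t$. In particular they have linear growth.
\item[(H2)] The functions $\psi_i$ and $g_{ij}$ belong to $\cC$, and $g_{ij}\geq\alpha$ for $i\neq j$, where $\alpha>0$ is a constant.
\end{itemize}
The diagonal costs play no role, and we set $g_{ii}=0$. We write $\bar\psi=\max_i|\psi_i|$ and
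$$
\cA\varphi=\tfrac12\Tr(\sigma^*D^2\varphi\,\sigma)+b\cdot D\varphi,\qquad L=-\partial_t-\cA,\qquad M_iu=\max_{j\neq i}(u_j-g_{ij}).
$$

Let $u,h$ be continuous on $S$ and let $O\subset S$ be relatively open. We write \emph{$Lu\leq h$ on $O$} if $L\varphi(z)\leq h(z)$ whenever $\varphi\in C^{1,2}$ and $u-\varphi$ has a local maximum at a point $z=(t,x)\in O$ with $t<T$. The inequality $Lu\geq h$ means $L(-u)\leq-h$. When $O$ is not mentioned, it is $S$.

Such an inequality can be multiplied by a positive constant, and it implies $L(u+\varphi)\leq h+L\varphi$ for $\varphi\in C^{1,2}$. It is also \emph{stable}: it passes to locally uniform limits $(u_n,h_n)\to(u,h)$. Indeed, adding $|\cdot-z|^4$ to $\varphi$ makes the maximum strict, and $z$ is then a limit of local maximum points of $u_n-\varphi$.

\begin{defi}\label{def}
Let $u\in\cC^m$ vanish at $t=T$. It is a viscosity
\begin{itemize}
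\item[$(i)$] subsolution of (\ref{sys}) if, for each $i$, $Lu_i\leq\psi_i$ on the open set $\{u_i>M_iu\}$;
\item[$(ii)$] supersolution if, for each $i$, $u_i\geq M_iu$ and $Lu_i\geq\psi_i$;
\item[$(iii)$] solution if both hold.
\end{itemize}
\end{defi}

This is the usual definition with the minimum in (\ref{sys}) spelled out. Requiring $u_i\geq M_iu$ only where $u_i$ is touched from below by a test function changes nothing, since such points are dense. Neither does testing only at times $t>0$: a strict local maximum of $u-\varphi$ at $t=0$ is a limit, as $\eta\downarrow0$, of local maxima of $u-\varphi-\eta/t$, and $L(\eta/t)>0$.

\section{The switching problem and its penalization}

\subsection{The value of the problem}

Let $B$ be a $d$-dimensional Brownian motion with completed filtration $(\cF_s)$. For $(t,x)\in S$ let $X^{tx}$ solve
$$
dX_s=b(s,X_s)\,ds+\sigma(s,X_s)\,dB_s\quad(s\geq t),\qquad X_s=x\quad(s\leq t).
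$$
The \emph{potential} of $f\in\cC$ is
$$
Gf(t,x)=E\int_t^Tf(s,X^{tx}_s)\,ds.
$$
We use the following standard facts; see \cite[Chapter 2]{K80} and \cite[Chapter 5]{F}.

\begin{pro}\label{sde}
$(i)$ The processes $X^{tx}$ form a Markov family with respect to $(\cF_s)$. For $q\ge2$ we have $E\sup_s|X^{tx}_s|^q\leq C_q(1+|x|^q)$, and $E\sup_s|X^{t'x'}_s-X^{tx}_s|^2\to0$ as $(t',x')\to(t,x)$.

$(ii)$ (Kolmogorov's equation.) Suppose that $b$ and $\sigma$ have bounded continuous $x$-derivatives of each order $\geq1$. Then $x\mapsto X^{tx}_s$ is smooth in every $L^q$, $q<\infty$, and its derivatives solve the formally differentiated equations. If $f$ is smooth with compact support, then $Gf$ has continuous $x$-derivatives of all orders, obtained by differentiating under the expectation. Moreover $Gf\in C^{1,2}$ and $LGf=f$.
\end{pro}

By $(i)$ and uniform integrability, for $f\in\cC$ the function
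$$
Pf(t,x,s)=Ef(s,X^{tx}_s)
$$
is jointly continuous with polynomial growth. In particular $Gf\in\cC$.

Fix $(t,x)$, write $Z_r=(r,X^{tx}_r)$, and let $s\in[t,T]$. A \emph{strategy} $a\in\cD^i_s$ consists of stopping times $s=\tau_0\leq\tau_1\leq\dots\leq T$ and $\cF_{\tau_l}$-measurable modes $\xi_l$, with $\xi_0=i$ and $\xi_l\neq\xi_{l-1}$. Its profit is $\Pi(a)=\lim_N\Pi_N(a)$, where
$$
\Pi_N(a)=\sum_{l=1}^N\Big(\int_{\tau_{l-1}}^{\tau_l}\psi_{\xi_{l-1}}(Z_r)\,dr-g_{\xi_{l-1}\xi_l}(Z_{\tau_l})\ind_{[\tau_l<T]}\Big).
$$
The profit is bounded above by an integrable variable, and it equals $-\infty$ if $\tau_l<T$ for all $l$. The value process is
\begin{equation}\label{value}
Y^{i,tx}_s=\esssup_{a\in\cD^i_s}E[\Pi(a)\mid\cF_s],
\end{equation}
and the value functions are $(t,x)\mapsto Y^{i,tx}_t$.

\emph{We may and do assume that}
\begin{equation}\label{tri}
g_{il}\leq g_{ij}+g_{jl}\qquad(i,j,l\in\cI).
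\end{equation}
Indeed, let $\hat g_{ij}$ be the least total cost of a chain of distinct modes from $i$ to $j$. These costs satisfy (H2) and (\ref{tri}). They give the same value (\ref{value}), because $\hat g\leq g$ and a switch can be replaced by simultaneous switches along a cheapest chain. Their obstacles satisfy $\hat M_iu\geq M_iu$, so subsolutions remain subsolutions. Finally, if $u_l\geq M_lu$ for all $l$, then summing along a cheapest chain $i,i_1,\dots,j$ gives $u_j-\hat g_{ij}\leq u_{i_1}-g_{ii_1}$, whence $\hat M_iu=M_iu$. So $g$ and $\hat g$ have the same supersolutions and the same solutions.

\subsection{The penalized system}

\begin{pro}\label{pen}
For each $n\geq1$ there is $v^n\in\cC^m$ such that $|v^n_i|\leq G\bar\psi$ and
\begin{equation}\label{peneq}
v^n_i=Gf^n_i,\qquad\text{where}\quad f^n_i=\psi_i+n(M_iv^n-v^n_i)^+.
\end{equation}
Moreover $(M_iv^n-v^n_i)^+\to0$ locally uniformly on $S$ as $n\to\infty$.
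\end{pro}

\begin{pf}
For $f\in\cC$ put $Q_nf(t,x)=\int_t^Tne^{-n(s-t)}Pf(t,x,s)\,ds$. By the Markov property, $Q_n^{l+1}f$ is the same integral with the extra factor $(n(s-t))^l/l!$. Hence
\begin{equation}\label{res}
\sum_{l\geq1}Q_n^lf=nGf\qquad\text{locally uniformly.}
\end{equation}
Let $H_iu=\max_{j\in\cI}(u_j-g_{ij})=u_i+(M_iu-u_i)^+$, and consider the equations
\begin{equation}\label{fix}
v^n_i=Q_n\big(\psi_i/n+H_iv^n\big),\qquad i\in\cI.
\end{equation}
We have $H_i0=0$ and $|H_iu-H_iu'|\leq\max_j|u_j-u'_j|$. So in the Picard iteration started at $0$, the $l$-th increment is bounded by $Q_n^l\bar\psi/n$. By (\ref{res}) the iterates converge locally uniformly and stay bounded by $G\bar\psi$. Their limit $v^n$ solves (\ref{fix}) by dominated convergence. With $F=\psi_i/n+H_iv^n$, (\ref{res}) gives
$$
v^n_i=Q_nF=nG(F-Q_nF)=nG(F-v^n_i),
$$
which is (\ref{peneq}).

By (\ref{tri}) we have $H_ju\leq H_iu+g_{ij}$. Subtracting two of the equations (\ref{fix}) therefore yields
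\begin{equation}\label{defect}
v^n_j-g_{ij}-v^n_i\leq\tfrac2n\,Q_n\bar\psi+Q_ng_{ij}-g_{ij}.
\end{equation}
For $0\leq f\in\cC$ we have $Q_nf(t,x)\leq\int_0^\infty e^{-r}Pf\big(t,x,(t+r/n)\wedge T\big)\,dr$. This bound tends to $f(t,x)$ locally uniformly, because $Pf$ is continuous. Applying it to $\bar\psi$ and $g_{ij}$ in (\ref{defect}) proves the last assertion.
\end{pf}

\section{Existence of a continuous solution of the system}

\subsection{Potentials as test functions}

A potential need not be differentiable. Nevertheless it can be added to a viscosity inequality as if it were smooth.

\begin{lem}\label{test}
If $Lu\leq h$ on $O$ and $f\in\cC$, then $L(u+Gf)\leq h+f$ on $O$.
\end{lem}

\begin{pf}
For large $q$, the function $f$ is a limit of smooth compactly supported functions in the norm $\sup|f|/(1+|x|^2)^q$, and $G$ is bounded for this norm. By stability we may thus assume that $f$ is smooth with compact support. By stability again, it suffices to find, for $0<\delta\leq1$, functions $\varphi_\delta\in C^{1,2}$ with
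\begin{equation}\label{goal}
|\varphi_\delta-Gf|\leq C\delta,\qquad L\varphi_\delta\leq f+C(1+|x|)\sqrt\delta .
\end{equation}
Here and below, constants do not depend on $\delta,t,x$.

Mollify $b$ and $\sigma$ in $x$ at scale $\delta$. By (H1) the new coefficients satisfy
$$
|b^\delta-b|+|\sigma^\delta-\sigma|\leq C\delta,\qquad|D^\nu b^\delta|+|D^\nu\sigma^\delta|\leq C_\nu\delta^{1-\nu}\quad(\nu\geq1).
$$
Let $X^\delta$, $L^\delta$ and $\phi$ be the corresponding diffusion, operator and potential of $f$. Proposition \ref{sde}$(ii)$ gives $L^\delta\phi=f$, and this equation shows that $D\phi$ is also of class $C^{1,2}$. We have
\begin{equation}\label{der}
|\phi-Gf|\leq C\delta,\qquad|D^\nu\phi|\leq C\delta^{1-\nu}\quad(\nu=1,2,3).
\end{equation}
The first bound holds because $E|X^\delta_s-X_s|^2\leq C\delta^2$, by Gronwall's lemma. For the second, $D^\nu X^\delta$ solves a linear equation whose coefficients $Db^\delta$, $D\sigma^\delta$ are bounded by $C$. Its source terms have the form $D^l\sigma^\delta\,[D^{\nu_1}X^\delta,\dots,D^{\nu_l}X^\delta]$, or the same with $b^\delta$, where $l\geq2$ and $\nu_1+\dots+\nu_l=\nu$. By induction on $\nu$ they are $O(\delta^{1-l}\delta^{l-\nu})$ in every $L^q$. The Burkholder and Gronwall inequalities give $\|D^\nu X^\delta_s\|_{L^q}\leq C_q\delta^{1-\nu}$, and the chain rule gives (\ref{der}).

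Put $\Gamma=D^2\phi\,\sigma^\delta$ and $e=\sigma-\sigma^\delta$. By (\ref{der}),
\begin{equation}\label{err}
L\phi-f=-\Tr(e^*\Gamma)-\tfrac12\Tr(e^*D^2\phi\,e)-(b-b^\delta)\cdot D\phi\leq C\delta+C\delta|\Gamma|.
\end{equation}
The term $\delta|\Gamma|$ need not be small, and the corrector serves to absorb it. Differentiating $L^\delta\phi=f$ in $x_l$ gives
$$
L^\delta\partial_l\phi=\partial_lf+\partial_lb^\delta\cdot D\phi+\Tr\big((\partial_l\sigma^\delta)^*\Gamma\big),
$$
which is bounded in absolute value by $C(1+|\Gamma|)$. Hence
$$
L^\delta|D\phi|^2=2\sum_l\partial_l\phi\,L^\delta\partial_l\phi-|\Gamma|^2\leq C-\tfrac12|\Gamma|^2.
$$
The coefficients of $L-L^\delta$ are bounded by $C(1+|x|)\delta$, and the first two $x$-derivatives of $|D\phi|^2$ are bounded by $C\delta^{-2}$. Therefore
\begin{equation}\label{bern}
L|D\phi|^2\leq C(1+|x|)\delta^{-1}-\tfrac12|\Gamma|^2.
\end{equation}
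Now take
$$
\varphi_\delta=\phi+\delta^{3/2}|D\phi|^2.
$$
Since $C\delta|\Gamma|-\frac12\delta^{3/2}|\Gamma|^2\leq\frac12C^2\sqrt\delta$, the estimates (\ref{der}), (\ref{err}) and (\ref{bern}) give (\ref{goal}).
\end{pf}

Taking $u=h=0$ and using $\pm f$, we get $LGf\le f$ and $LGf\ge f$. By (\ref{peneq}), \emph{each $v^n$ is thus a subsolution of (\ref{sys}) and satisfies $Lv^n_i\geq\psi_i$.}

\subsection{The maximum principle and the main theorem}

Given $c,p\geq1$ and $\eps\in(0,1]$, put
$$
\Phi(t,x)=e^{\kappa(T-t)}(1+|x|^2)^{p+1},\qquad K_\eps=\{(t,x)\in S:\ 1+|x|^2\leq3c/\eps\}.
$$
Linear growth of $b$ and $\sigma$ gives $L\Phi\geq(\kappa-C_p)\Phi$. We fix $\kappa=\kappa(c,p)>0$ so large that $L\Phi>c(1+|x|^2)^p$.

\begin{lem}\label{max}
Let $u$ be a subsolution, and let $w\in\cC^m$ vanish at $t=T$ and satisfy $Lw_i\geq\psi_i$ for all $i$. Suppose that $u$ or $w$ is one of the $v^n$, and that $|u_i|,|w_i|,|\psi_i|\leq c(1+|x|^2)^p$. If $M_iw-w_i<\eps\alpha$ on $K_\eps$ for all $i$, then
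$$
(1+\eps)u_i\leq w_i+\eps\Phi\quad\text{on $S$, for all $i$.}
$$
\end{lem}

\begin{pf}
The functions $(1+\eps)u_i-w_i-\eps\Phi$ are negative outside the compact set $K_\eps$ and at $t=T$. If the conclusion fails, their maximum over $\cI\times S$ is therefore attained at some $(i,z)$ with $z=(t,x)\in K_\eps$ and $t<T$. For $j\neq i$, maximality gives, at $z$,
$$
(1+\eps)(u_j-u_i)\leq w_j-w_i<g_{ij}+\eps\alpha\leq(1+\eps)g_{ij}.
$$
So $z$ belongs to $O=\{u_i>M_iu\}$. We claim that
$$
L\big((1+\eps)u_i-w_i\big)\leq\eps\psi_i\quad\text{on }O.
$$
If $w=v^n$, use Lemma \ref{test} to add $G(-f^n_i)$ to $(1+\eps)u_i$, and note that $f^n_i\geq\psi_i$. If $u=v^n$, use it to add $G((1+\eps)f^n_i)$ to $-w_i$, and note that $f^n_i=\psi_i$ on $O$. This proves the claim. Testing it at $z$ with $\eps\Phi$ gives $L\Phi(z)\leq\psi_i(z)$, contrary to the choice of $\kappa$.
\end{pf}

\begin{theo}\label{main}
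The system (\ref{sys}) has a viscosity solution $v\in\cC^m$ such that, for all $(t,x)\in S$, $s\in[t,T]$ and $i\in\cI$,
$$
Y^{i,tx}_s=v_i(s,X^{tx}_s)\quad\text{a.s.}
$$
In particular the value functions are deterministic, continuous, of polynomial growth, and solve (\ref{sys}).
\end{theo}

\begin{pf}
\emph{Step 1: convergence.} Choose $c,p$ such that $\bar\psi$ and $G\bar\psi$ are at most $c(1+|x|^2)^p$, and let $\eps\in(0,1]$. By Proposition \ref{pen}, for all large $n$ and all $n'$, Lemma \ref{max} applies to $u=v^{n'}$ and $w=v^n$. It gives
$$
v^{n'}_i-v^n_i\leq\eps(\Phi+G\bar\psi).
$$
Exchanging $n$ and $n'$, we see that $(v^n)$ is locally uniformly Cauchy. Its limit $v$ is continuous, and $|v_i|\leq G\bar\psi$. So $v\in\cC^m$ and $v(T,\cdot)=0$.

Proposition \ref{pen} gives $v_i\geq M_iv$, and stability gives $Lv_i\geq\psi_i$. Each point of $\{v_i>M_iv\}$ has a neighbourhood on which $v^n_i>M_iv^n$ for all large $n$, and stability gives $Lv_i\leq\psi_i$ there. Thus $v$ is a solution.

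\medskip
\emph{Step 2: verification.} Let $a\in\cD^i_s$. By (\ref{peneq}) and the Markov property, each process $v^n_j(Z_r)+\int_t^rf^n_j(Z_\rho)\,d\rho$, $r\in[t,T]$, is a continuous martingale. Optional sampling between consecutive switching times gives
\begin{equation}\label{dynkin}
v^n_i(Z_s)=E\Big[\sum_{l=1}^N\Big(\int_{\tau_{l-1}}^{\tau_l}f^n_{\xi_{l-1}}(Z_r)\,dr-(v^n_{\xi_l}-v^n_{\xi_{l-1}})(Z_{\tau_l})\Big)+v^n_{\xi_N}(Z_{\tau_N})\,\Big|\,\cF_s\Big].
\end{equation}
We also have, for $y=v$ and for $y=v^n$,
\begin{equation}\label{lim}
E[\Pi_N(a)+y_{\xi_N}(Z_{\tau_N})\mid\cF_s]\longrightarrow E[\Pi(a)\mid\cF_s]\qquad(N\to\infty).
\end{equation}
Indeed, the running profits converge by dominated convergence and the costs by monotone convergence. The remaining term is bounded by $U\ind_{[\tau_N<T]}$, where $U=\sup_rG\bar\psi(Z_r)$ is integrable. So its conditional expectation stays bounded. It tends to $0$ wherever $E[\Pi(a)\mid\cF_s]>-\infty$, because on that event $\tau_N=T$ for large $N$, almost surely.

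In (\ref{dynkin}), use $f^n_j\geq\psi_j$ and let $n\to\infty$, with domination by $U$. Since $v_{j'}-v_j\leq g_{jj'}$ and $v(T,\cdot)=0$, we obtain $v_i(Z_s)\geq E[\Pi_N(a)+v_{\xi_N}(Z_{\tau_N})\mid\cF_s]$. By (\ref{lim}),
\begin{equation}\label{up}
v_i(Z_s)\geq E[\Pi(a)\mid\cF_s]\qquad\text{for all }a\in\cD^i_s.
\end{equation}

Conversely, fix $n$ and define $a^n\in\cD^i_s$ as follows. Given $\xi_{l-1}=j$, let $\tau_l$ be the first time $r\geq\tau_{l-1}$ at which $v^n_j(Z_r)\leq M_jv^n(Z_r)$, or $T$ if there is none. Let $\xi_l$ be the least index attaining the maximum in $M_jv^n(Z_{\tau_l})$. Then $f^n_j(Z_r)=\psi_j(Z_r)$ on $[\tau_{l-1},\tau_l)$, and $(v^n_{\xi_l}-v^n_j)(Z_{\tau_l})\geq g_{j\xi_l}(Z_{\tau_l})\ind_{[\tau_l<T]}$. So (\ref{dynkin}) and (\ref{lim}) give
\begin{equation}\label{low}
v^n_i(Z_s)\leq E[\Pi(a^n)\mid\cF_s].
\end{equation}
As $v^n\to v$, the inequalities (\ref{up}) and (\ref{low}) show that $v_i(Z_s)=Y^{i,tx}_s$.
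\end{pf}

\begin{rem}\rm
In \cite{EH} the processes $Y^{i,tx}$ are introduced as the continuous square-integrable solution of a system of Snell envelopes, and then identified with (\ref{value}) by a result of \cite{DHP}. Step 2 also yields this identification. A solution $\tilde Y$ of that system dominates its obstacles and vanishes at $T$. By the basic property of Snell envelopes, $\tilde Y^j+\int\psi_j(Z_r)\,dr$ is a supermartingale, and a martingale from any stopping time until $\tilde Y^j$ next meets its obstacle. Optional sampling therefore gives (\ref{up}) and (\ref{low}) with $\tilde Y$ in place of both $v(Z)$ and $v^n(Z)$.
\end{rem}

\section{Uniqueness of the solution}

The same maximum principle settles uniqueness.

\begin{theo}\label{uniq}
If $u\in\cC^m$ is a subsolution and $w\in\cC^m$ a supersolution of (\ref{sys}), then $u_i\leq v_i\leq w_i$ for all $i$. Hence (\ref{sys}) has only one continuous viscosity solution of polynomial growth.
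\end{theo}

\begin{pf}
Choose $c,p$ such that $|u_i|$, $|w_i|$, $\bar\psi$ and $G\bar\psi$ are at most $c(1+|x|^2)^p$, and let $\eps\in(0,1]$. Lemma \ref{max} applies to the pair $(u,v^n)$ for large $n$, by Proposition \ref{pen}. It applies to the pair $(v^n,w)$ for every $n$, since $M_iw\leq w_i$. Thus, for large $n$,
$$
(1+\eps)u_i\leq v^n_i+\eps\Phi,\qquad(1+\eps)v^n_i\leq w_i+\eps\Phi.
$$
Let $n\to\infty$ and then $\eps\to0$.
\end{pf}

Taking $s=t$ and expectations in (\ref{up}) and (\ref{low}), we obtain the representation of the solution.

\begin{cor}
Every continuous viscosity solution $u$ of (\ref{sys}) with polynomial growth is given by
$$
u_i(t,x)=\sup_{a\in\cD^i_t}E[\Pi(a)],\qquad(t,x)\in S,\ i\in\cI,
$$
where the profit is computed along $X^{tx}$.
\end{cor}

\begin{thebibliography}{99}

\bibitem{BL} A. Bensoussan and J.-L. Lions, \emph{Impulse Control and Quasi-Variational Inequalities}, Gauthier-Villars, 1984.

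\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{DHP} B. Djehiche, S. Hamad\`ene and A. Popier, A finite horizon optimal multiple switching problem, \emph{SIAM J. Control Optim.} 48 (2009); arXiv:0707.2663.

\bibitem{EH} B. El Asri and S. Hamad\`ene, The finite horizon optimal multi-modes switching problem: the viscosity solution approach, \emph{Appl. Math. Optim.} 60 (2009); arXiv:0805.1306. Theorem numbers refer to the arXiv version.

\bibitem{EKPPQ} N. El Karoui, C. Kapoudjian, E. Pardoux, S. Peng and M.-C. Quenez, Reflected solutions of backward SDE's, and related obstacle problems for PDE's, \emph{Ann. Probab.} 25 (1997), 702--737.

\bibitem{F} A. Friedman, \emph{Stochastic Differential Equations and Applications}, Vol. 1, Academic Press, 1975.

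\bibitem{HM} S. Hamad\`ene and M.-A. Morlais, Viscosity solutions of systems of PDEs with interconnected obstacles and multi-modes switching problem, arXiv:1104.2689.

\bibitem{HT} Y. Hu and S. Tang, Multi-dimensional BSDE with oblique reflection and optimal switching, \emph{Probab. Theory Related Fields} 147 (2010), 89--121.

\bibitem{Ish} K. Ishii, Viscosity solutions of nonlinear second order elliptic PDEs associated with impulse control problems, \emph{Funkcial. Ekvac.} 36 (1993), 123--141.

\bibitem{K80} N. V. Krylov, \emph{Controlled Diffusion Processes}, Springer, 1980.

\bibitem{K00} N. V. Krylov, On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients, \emph{Probab. Theory Related Fields} 117 (2000), 1--16.

\bibitem{Li} G. Liang, Stochastic control representations for penalized backward stochastic differential equations, arXiv:1302.0480.

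\bibitem{LW} G. Liang and W. Wei, Optimal switching at Poisson random intervention times, arXiv:1309.5608.

\bibitem{Lions} P.-L. Lions, Optimal control of diffusion processes and Hamilton--Jacobi--Bellman equations, Part 2: viscosity solutions and uniqueness, \emph{Comm. Partial Differential Equations} 8 (1983), 1229--1276.

\bibitem{LNO} N. L. P. Lundstr\"om, K. Nystr\"om and M. Olofsson, Systems of variational inequalities for non-local operators related to optimal switching problems: existence and uniqueness, arXiv:1306.4520.

\bibitem{RZ} C. Reisinger and Y. Zhang, A penalty scheme for monotone systems with interconnected obstacles: convergence and error estimates, arXiv:1808.04747.

\bibitem{TY} S. Tang and J. Yong, Finite horizon stochastic optimal switching and impulse controls with a viscosity solution approach, \emph{Stochastics Stochastics Rep.} 45 (1993), 145--176.

\end{thebibliography}

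\end{document}
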